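\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ks}{ks}

\title{Definite 4-manifolds with non-linear symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\PSL_2(13)$ acts locally linearly on a connected sum of complex projective planes, and smoothly on a definite 4-manifold with trivial first homology, although it is not a group of isometries of $S^4$ or $\CP$. We also show that a finite group acts locally linearly on a simply connected definite 4-manifold exactly when its hyperelementary subgroups do. The proofs combine equivariant connected sums along graphs with topological surgery.
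\end{abstract}

\maketitle

\begin{introtheorem}\label{thm:main}
For some $n$, the simple group $\PSL_2(13)$ acts locally linearly on $\#^n\CP$.
\end{introtheorem}

All actions in this paper are effective and preserve orientation. Call a finite group \emph{linear} if it embeds in $SO(5)$ or in $PU(3)\rtimes\Z/2$, so that it acts isometrically on $S^4$ or on $\CP$. The familiar actions on $\#^n\CP$ are equivariant connected sums of isometric actions, arranged along a tree. A finite group acting on a tree has a fixed point, so only linear groups arise this way, and it is natural to ask whether every finite group acting on $\#^n\CP$ is linear. The smallest nontrivial projective representation of $\PSL_2(13)$ has dimension $6$, so Theorem~\ref{thm:main} gives a negative answer for locally linear actions.

We obtain this action by removing the fundamental group from a smooth example.

\begin{introtheorem}\label{thm:smooth}
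The group $\PSL_2(13)$ acts smoothly on a closed connected 4-manifold $X$ with $H_1(X;\Z)=0$ and intersection form $924\langle 1\rangle$.
\end{introtheorem}

If all definite forms are allowed, the existence of an action can be tested on small subgroups. Recall that a finite group is \emph{hyperelementary} if it has a cyclic normal subgroup of prime power index. We count $S^4$ as definite.

\begin{introtheorem}\label{thm:induction}
A finite group acts locally linearly on some closed, simply connected, definite 4-manifold if and only if each of its hyperelementary subgroups does.
\end{introtheorem}

This applies to $A_7$, and to a family of solvable groups in which the least index of an abelian subgroup is unbounded (Corollary~\ref{cor:examples}). By Jordan's theorem that index is bounded for linear groups, so infinitely many non-linear groups act. We do not settle whether a non-linear group can act \emph{smoothly} on a \emph{simply connected} definite 4-manifold. Theorem~\ref{thm:smooth} shows that an argument excluding this would have to use more about the fundamental group than $H_1=0$.

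Section~\ref{sec:sums} proves Theorem~\ref{thm:smooth} by taking a connected sum along a graph which has cycles, but in which every subgroup of prime order fixes a tree. In Section~\ref{sec:surgery} we carry out surgery in the free part of an action, and deduce Theorem~\ref{thm:main}. The obstacle is that the singular set has codimension two, so its complement may have a fundamental group to which Freedman's theory does not apply. We get around this by adding copies of $\CP$ along the fixed surfaces, which kills their meridians and preserves definiteness. Section~\ref{sec:induction} combines this surgery with character theory to prove Theorem~\ref{thm:induction}.

Earlier results point towards linearity. For $S^4$ it was proved by Chen--Kwasik--Schultz \cite{CKS}, completing work of Mecchia--Zimmermann \cite{MZ11}, and for $\CP$ see Wilczy\'nski \cite{W87,W90} and Hambleton--Lee \cite{HL88}. On a closed 4-manifold with $H_1=0$, the nonabelian simple groups which act are linear if $b_2\le 2$ \cite{MZ09}, and the groups which act trivially on homology are abelian of rank at most two if $b_2\geq 3$ \cite{Mc}. Using instanton moduli spaces, Hambleton--Lee \cite{HL95} and Hambleton--Tanase \cite{HT} showed that smooth actions of odd order cyclic groups on simply connected definite manifolds have the isotropy data of equivariant connected sums. Our graph is a variant of the 1-skeleton of an acyclic 2-complex found by Oliver--Segev \cite{OS}. The idea of building locally linear actions by applying Freedman's theory to the free part appears in the work of Edmonds--Ewing \cite{EE} on cyclic actions with isolated fixed points.

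\section{The connected sum argument}\label{sec:sums}

This section contains the proof of Theorem~\ref{thm:smooth}. Throughout it, $G=\PSL_2(13)$, a group of order $1092=2^2\cdot3\cdot7\cdot13$. The main step is the following.

\begin{proposition}\label{prop:sum}
There is a smooth action of $G$ on a connected sum $X_0$ of $924$ copies of $\CP$ and some copies of $S^1\times S^3$ for which $H_1(X_0;\Z)$ is a stably free $\Z G$-module.
\end{proposition}

We first describe the graph, using standard facts about the subgroups of $G$ \cite[II.8]{Hu}. Let $B\cong\Z/13\rtimes\Z/6$ be the upper triangular subgroup, which is maximal and is the normalizer of a Sylow 13-subgroup. Let $C=\langle h\rangle\cong\Z/6$ be the diagonal subgroup, and set $T=\langle h^2\rangle$ and $z=h^3$. All involutions of $G$ are conjugate. The centralizer of $z$ is a dihedral group $D$ of order $12$, which is also the normalizer of $T$. Choose $s\in D\setminus C$ and let $V=\langle z,s\rangle$. This is a Sylow 2-subgroup, and its normalizer is a group $A\cong A_4$. The normalizer of a Sylow 7-subgroup is dihedral of order $14$; let $K$ be one such normalizer containing $z$. Finally, choose $g_0\in G$ with $T\subset g_0Ag_0^{-1}$.

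Let $\Gamma$ be the $G$-graph with vertex set
\[
G/B\ \sqcup\ G/C\ \sqcup\ G/D\ \sqcup\ G/A\ \sqcup\ G/T\ \sqcup\ G/K
\]
and six orbits of edges, represented as follows.
\[
\begin{array}{c|cccccc}
\text{edge} & e_1&e_2&e_3&e_4&e_5&e_6\\ \hline
\text{endpoints} & B,\,C & C,\,D & D,\,A & C,\,T & T,\,g_0A & D,\,K\\
\text{stabilizer} & C&C&V&T&T&\langle z\rangle
\end{array}
\]
The six edges $e_i$ form a connected subgraph which meets every orbit. Since $B$ and $D$ generate $G$, it follows that $\Gamma$ is connected.

\begin{lemma}\label{lem:trees}
The fixed set in $\Gamma$ of any nontrivial solvable subgroup of $G$ is a nonempty tree.
\end{lemma}

\begin{proof}
A nontrivial solvable group has a nontrivial elementary abelian normal subgroup, and a finite group acting without inversions on a tree fixes a nonempty subtree. It therefore suffices to treat subgroups of prime order. A subgroup of order $13$ or $7$ fixes one vertex and no edges.

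Consider $T$. It is a Sylow subgroup, so its normalizer $D$ acts transitively on $(G/H)^T$ whenever this set is nonempty. Thus $\Gamma^T$ is the union of the $D$-translates of $e_1\cup e_2\cup e_4\cup e_5$. Each translate is connected and contains the vertex $D$, so $\Gamma^T$ is connected. It has $2,2,1,4,4$ vertices of types $B,C,D,A,T$, and $2,2,4,4$ edges of types $e_1,e_2,e_4,e_5$. A connected graph with $13$ vertices and $12$ edges is a tree.

Now consider $z$. It fixes $12\,i(H)/|H|$ points of $G/H$, where $i(H)$ is the number of involutions in $H$. So $\Gamma^z$ has $2,2,7,3,6$ vertices of types $B,C,D,A,K$, and $2,2,9,6$ edges of types $e_1,e_2,e_3,e_6$. This makes $20$ vertices and $19$ edges, and it remains to check connectedness.

Each of $B$, $C$ and $K$ has a single conjugacy class of involutions. The fixed vertices of these types are therefore $D$-translates of $B$, $C$ and $K$, and are joined to $D$ in $\Gamma^z$. For the others, identify $G/D$ with the set of involutions, $G/A$ with the set of Klein four-subgroups, and the edges of type $e_3$ with incidences between the two. A four-subgroup normalized by $z$ contains $z$, so it is joined to the vertex $z$ by a fixed edge. An involution $z'\ne z$ commuting with $z$ is joined to $\langle z,z'\rangle$ by a fixed edge.
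\end{proof}

\begin{lemma}\label{lem:free}
The $\Z G$-module $H_1(\Gamma;\Z)$ is stably free.
\end{lemma}

\begin{proof}
Let $H\subset G$ be a nontrivial solvable subgroup, and let $\Gamma_H$ be the union of the fixed sets of its nontrivial subgroups. By Lemma~\ref{lem:trees}, these sets and all their intersections are contractible, so $\Gamma_H$ is contractible. We obtain an exact sequence
\[
0\to H_1(\Gamma)\to C_1(\Gamma,\Gamma_H)\to C_0(\Gamma,\Gamma_H)\to 0
\]
in which both chain groups are free over $\Z H$. Hence $H_1(\Gamma)$ is stably free over $\Z H$.

Taking $H$ to run through the Sylow subgroups shows that $H_1(\Gamma)$ is projective over $\Z G$. By Swan's induction theorem \cite{Sw}, a class in $\widetilde K_0(\Z G)$ vanishes if its restriction to every hyperelementary subgroup does. Hyperelementary groups are solvable, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
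We assign to each vertex group $H$ an oriented $H$-manifold $M_H$, where $\CP$ always has its complex orientation. Say that two oriented representations \emph{match} if there is an orientation-reversing isomorphism between them. For each $e_i$ we need a point in the manifold at either end, such that both points have the same stabilizer as $e_i$ and their tangent representations match.

For a cyclic group of order $m$ with a chosen generator, write $(a,b)$ for the oriented representation $\C^2$ with weights $a,b\in\Z/m$. Then $(a,b)\cong(b,a)\cong(-a,-b)$, and $(a,b)$ matches $(a,-b)$. In particular $(0,1)$ matches itself. For $m\in\{2,3,6\}$ the notation does not depend on the generator. Put $\omega=e^{2\pi i/6}$.

\begin{itemize}
\item[(B)] Let $M_B=\CP$. For $\zeta=e^{2\pi i/13}$, the maps $u=\diag(\zeta,\zeta^3,\zeta^9)$ and $\sigma[x_0:x_1:x_2]=[\bar x_1:\bar x_2:\bar x_0]$ satisfy $\sigma u\sigma^{-1}=u^{-3}$. Since $-3$ has order $6$ modulo $13$, we may identify $B$ with $\langle u,\sigma\rangle$ and $C$ with $\langle\sigma\rangle$.

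The point $[1:1:1]$ has stabilizer $C$. Its tangent space is $W\oplus iW$, where $W\subset\R^3$ is the plane of vectors with sum zero. In a suitable basis $w_1,w_2$ of $W$, the map $\sigma$ rotates $W$ by $2\pi/3$ and $iW$ by $-\pi/3$. The basis $w_1,w_2,iw_1,iw_2$ is negatively oriented, so the point has type $(1,2)$.

\item[(C)] Let $h$ act on $\CP$ by $\diag(1,\omega,\omega^4)$. The point $[1:0:0]$ has type $(1,-2)$. The point $[0:1:0]$ has type $(-1,3)$, which matches itself; let $M_C$ be the connected sum of two copies of this $\CP$ at that point. Then $M_C$ has two fixed points of type $(1,-2)$. A generic point of either line $x_0=0$ has stabilizer $T$ and type $(0,1)$.

\item[(D)] Let $M_D=\CP$, where $h$ acts by $\diag(1,\omega,\omega^{-1})$ and $s$ exchanges $x_1$ and $x_2$. The point $[0:0:1]$ has stabilizer $C$ and type $(1,2)$. A generic point of the line $x_0=0$ has stabilizer $\langle z\rangle$ and type $(0,1)$. The point $[0:1:1]$ has stabilizer $V$, and its tangent representation is $2\chi\oplus2\chi'$ for two distinct nontrivial real characters $\chi,\chi'$.

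\item[(A)] Let $M_A=\CP$, where $A$ acts through $SO(3)$, with $V$ diagonal and an element of order three permuting the coordinates. The three coordinate points have stabilizer $V$, and realize all three representations of the form $2\chi\oplus2\chi'$. Each such representation matches itself. Every subgroup of order three is the stabilizer of a point of type $(1,-1)$ in the orbit of $[1:1:1]$.

\item[(T)] Let $M_T=\CP$, where $h^2$ acts by $\diag(1,\omega^2,\omega^2)$. It has a fixed point of type $(1,1)$ and fixed points of type $(0,1)$.

\item[(K)] Let $M_K=S^4$, where $K$ acts through $SO(3)$. A generic point of the sphere fixed by $z$ has stabilizer $\langle z\rangle$ and type $(0,1)$.
\end{itemize}

Along $e_1$ and $e_2$ we match $(1,2)$ with $(1,-2)$, using the two different points of $M_C$. Along $e_3$ we use $2\chi\oplus2\chi'$, along $e_5$ we match $(1,1)$ with $(1,-1)$, and along $e_4$ and $e_6$ we use $(0,1)$.

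Form the disjoint union of the manifolds $G\times_HM_H$, which has one component for each vertex of $\Gamma$. The translates of the chosen pairs of points are disjoint, and there is one pair for each edge. Joining each pair by a tube $S^3\times[0,1]$ gives a connected smooth $G$-manifold $X_0$. It is a connected sum of $b_1(\Gamma)$ copies of $S^1\times S^3$ and
\[
|G/B|+2|G/C|+|G/D|+|G/A|+|G/T|=14+364+91+91+364=924
\]
copies of $\CP$. The collapse map $X_0\to\Gamma$ is equivariant and induces an isomorphism on $H_1$, so Lemma~\ref{lem:free} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
After summing $X_0$ with free orbits of copies of $S^1\times S^3$, we may assume that $H_1(X_0)$ is free over $\Z G$. The non-free orbits form a set of dimension at most two. By general position, a $\Z G$-basis of $H_1(X_0)$ is represented by embedded loops whose translates are pairwise disjoint. Perform equivariant surgery on all the translates. They form a $\Z$-basis of $H_1(X_0)$, so this kills $H_1$ and leaves the intersection form unchanged.
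\end{proof}

\begin{remark}
No choice of loops makes this manifold simply connected. Its fundamental group is that of a finite acyclic 2-complex on which $G$ acts without a fixed point, and such a complex is never contractible, by work of Piterman and Sadofschi Costa \cite{PSC}.
\end{remark}

\section{The surgery argument}\label{sec:surgery}

We now turn to the topological category, where we prove Theorem~\ref{thm:main} along with a numerical criterion for a group to act on a definite manifold. From here on $G$ is any finite group. A \emph{$G$-manifold} is a closed oriented topological 4-manifold, possibly disconnected, with a locally linear action whose free orbits are dense. To a $G$-manifold $X$ we attach the virtual character
\[
\iota_X=[H^0(X;\R)]-[H^1(X;\R)]+[H^-(X)],
\]
where $H^-(X)\subset H^2(X;\R)$ is an invariant maximal negative-definite subspace. If $X$ is connected, simply connected and positive-definite, then $\iota_X=1$.

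\begin{proposition}\label{prop:criterion}
Suppose that there is a $G$-manifold $X$ with $\iota_X(g)=1$ for all $g\neq1$. Then $G$ acts locally linearly on a closed, simply connected, positive-definite 4-manifold.
\end{proposition}

The tools needed for both this proposition and Theorem~\ref{thm:main} are collected in Section~\ref{sec:free}, and the two proofs are in Section~\ref{sec:details}. Here is the outline.

\begin{proof}[Sketch of proof]
Surgeries on free orbits make $X$ connected and simply connected, and the hypothesis then says that $H^-(X)$ is a free $\R G$-module. Adding copies of $\CP$ along the fixed surfaces makes the free part of the action simply connected, and makes it carry a maximal negative-definite subspace. Approximate an orthonormal basis of that subspace by rational classes and clear denominators. The resulting intersection matrix is diagonally dominant, so further copies of $\CP$ can be used to correct it to $-I$. The quotient of the free part has finite fundamental group, and Freedman's theory splits off the corrected classes as a connected summand. What remains is positive-definite.
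\end{proof}

\subsection{Properties of the free part}\label{sec:free}

Write $\Sigma\subset X$ for the set of points with nontrivial stabilizer. Let $\Sigma_2\subset\Sigma$ consist of those points whose stabilizer fixes a plane in the local linear model. Such a stabilizer is cyclic, and acts with type $(0,1)$ for a suitable generator. By local linearity and compactness, $\Sigma_2$ is a locally flat surface with finitely many components, and $\Sigma\setminus\Sigma_2$ is a finite graph, possibly with isolated vertices.

By a \emph{free surgery} we mean an equivariant surgery on the translates of a copy of $S^0\times D^4$ or $S^1\times D^3$ in $X\setminus\Sigma$, where the $|G|$ translates are pairwise disjoint.

\begin{lemma}\label{lem:iota}
Free surgeries do not change $\iota_X(g)$ for $g\ne1$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, $2\iota_X$ is the equivariant Euler characteristic minus the equivariant signature. The first changes by a multiple of the regular character. The second is unchanged, because the trace of the surgery is an equivariant cobordism.
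\end{proof}

\begin{lemma}\label{lem:meridians}
Let $X$ be a connected $G$-manifold. After equivariant connected sums with copies of $\CP$, the following hold.
\begin{itemize}
\item[(i)] The map $\pi_1(X\setminus\Sigma)\to\pi_1(X)$ is an isomorphism.
\item[(ii)] The image of $H_2(X\setminus\Sigma;\R)$ in $H_2(X;\R)$ contains an invariant maximal negative-definite subspace.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in\Sigma_2$ have stabilizer $\Z/m$. Let this group act on $\CP$ by $\diag(1,1,e^{2\pi i/m})$, with fixed line $\ell$ and isolated fixed point $o$. We can sum $X$ at $x$ with $\CP$ at a point of $\ell$, and extend over the orbit of $x$. This replaces small disks in $\Sigma_2$ by copies of $\ell$ minus a disk, and adds isolated points to $\Sigma$. Carry out this operation so that every component of $\Sigma_2$ receives at least $N\geq1$ summands.

By general position, the map in (i) is onto, and its kernel is normally generated by one meridian for each component of $\Sigma_2$. Each meridian can be taken inside a new summand. There it is null-homotopic, because $\CP\setminus(\ell\cup o)=\C^2\setminus0$ is simply connected, and remains so after deleting a small ball centered on $\ell$. This gives (i).

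A class $a\in H_2(\Sigma;\R)$ is determined by its multiplicities $a_c$ along the components $c$ of $\Sigma_2$. Each summand attached along $c$ raises the self-intersection of $a$ by $a_c^2$. For large $N$, the intersection form is therefore positive-definite on $H_2(\Sigma;\R)$. By duality, the image of $H_2(X\setminus\Sigma;\R)$ is the orthogonal complement of the image of $H_2(\Sigma;\R)$, and (ii) follows.
\end{proof}

We use the following case of the sum decomposition theorem of Freedman--Quinn \cite[Theorem 10.3]{FQ}. Let $F$ be a connected oriented 4-manifold with finite fundamental group, and let $M$ be a closed simply connected 4-manifold. Suppose that a monomorphism $\Z[\pi_1F]\otimes H_2(M)\to\pi_2(F)$ preserves equivariant intersection numbers and reduced self-intersection numbers, and that $w_2$ is nonzero on the orthogonal complement of its image. Then the monomorphism is induced by a topological decomposition $F\cong F'\#M$.

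\begin{lemma}\label{lem:split}
Let $X$ be a connected $G$-manifold with $X\setminus\Sigma$ simply connected. Suppose that $z_1,\dots,z_k\in H_2(X\setminus\Sigma;\Z)$ satisfy $z_i\cdot gz_j=0$ for all $g\ne1$, and that the matrix $(z_i\cdot z_j)$ is unimodular. Let $L\subset H_2(X;\Z)$ be the orthogonal complement of the classes $gz_i$. Then $G$ acts locally linearly on a closed simply connected 4-manifold $X'$ with intersection form $L\oplus|G|\langle1\rangle$. If $|G|$ is even, the Kirby--Siebenmann invariants satisfy $\ks(X')=\ks(X)$.
\end{lemma}

\begin{proof}
Sum $X$ with one free orbit of copies of $\CP$ to get $X_1$, and let $F=(X_1\setminus\Sigma)/G$. Then $\pi_1(F)=G$ and $\pi_2(F)=H_2(X_1\setminus\Sigma)$. By hypothesis, the equivariant intersection numbers of the $z_i$ lie in $\Z\subset\Z G$. Since $F$ is oriented, the coefficient of $g\ne1$ in the self-intersection number of $z_i$ is $z_i\cdot gz_i$, or half of this if $g^2=1$. So the reduced self-intersection numbers vanish. The new copy of $\CP$ supplies an orthogonal class on which $w_2$ is nonzero.

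By \cite{Fr} there is a closed simply connected $M$ with form $(z_i\cdot z_j)$, and the theorem above gives $F\cong F'\#M$. Lifting this decomposition gives an equivariant decomposition $X_1\cong X'\#|G|M$, with the copies of $M$ permuted freely. The manifold $X'$ is simply connected because $X_1$ is, and it has the stated form. The action on $X'$ is unchanged near $\Sigma$ and free elsewhere, so it is locally linear. Finally, $\ks(X)=\ks(X')+|G|\ks(M)$.
\end{proof}

\subsection{Detailed arguments}\label{sec:details}

In both proofs, $S$ denotes the free $G$-set $G\times\{1,\dots,k\}$. Given classes $x_1,\dots,x_k$, we write $x_r=gx_i$ for $r=(g,i)\in S$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The argument is an instance of the plus construction of \cite[Section 11.1]{FQ}. Apply Lemma~\ref{lem:meridians} to the manifold of Theorem~\ref{thm:smooth}. The result is a smooth $G$-manifold $X$ with form $m\langle1\rangle$ for some $m$, for which $\pi_1(X\setminus\Sigma)\cong\pi_1(X)$ is perfect. Perform free surgeries on $k$ loops which generate this group, and call the result $Y$. Then $Y\setminus\Sigma$ is simply connected.

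Let $\beta_1,\dots,\beta_k\in H_2(Y\setminus\Sigma)$ be the belt spheres of the surgeries. Since $H_1(X\setminus\Sigma)=0$, a push-off of the $i$th loop bounds a 2-chain which misses $\Sigma$ and all the surgery regions. Capping it with the surgery disk gives a class $\gamma_i\in H_2(Y\setminus\Sigma)$. For $r,t\in S$ we have
\[
\beta_r\cdot\beta_t=0,\qquad \beta_r\cdot\gamma_t=\delta_{rt}.
\]
Thus these classes span a unimodular sublattice of $H_2(Y)$. Writing $\beta$ for the span of the $\beta_r$, the orthogonal complement of this sublattice is isometric to $\beta^\perp/\beta\cong H_2(X)$.

If $g$ is an involution, then $\gamma_i\cdot g\gamma_i$ is even, since $g$ permutes the intersection points of generic representatives freely and preserves their signs. We can therefore choose a $G$-invariant function $c\colon S\times S\to\Z$ with $c(r,r)=0$ and $c(r,t)+c(t,r)=\gamma_r\cdot\gamma_t$ for $r\ne t$. After replacing $\gamma_r$ by $\gamma_r-\sum_tc(r,t)\beta_t$, we have $\gamma_r\cdot\gamma_t=0$ for $r\ne t$.

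Lemma~\ref{lem:split} now applies to the $2k$ classes $\beta_i,\gamma_i$. It produces an action on a closed simply connected manifold with form $n\langle1\rangle$, where $n=m+|G|$. The Kirby--Siebenmann invariant vanishes because $Y$ is smooth and $|G|$ is even. By Freedman's classification \cite{Fr}, \cite[Theorem 10.1]{FQ}, this manifold is homeomorphic to $\#^n\CP$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Use free surgeries to make $X$ connected and simply connected, and then apply Lemma~\ref{lem:meridians}. The hypothesis survives the first step by Lemma~\ref{lem:iota}, and the second step does not alter $H^0$, $H^1$ or $H^-$. Now $\iota_X=1+[H^-(X)]$, so the character of $H^-(X)$ vanishes away from the identity. Hence $H^-(X)\cong(\R G)^k$ for some $k$.

Any two invariant inner products on a real representation are equivariantly isometric. By Lemma~\ref{lem:meridians}(ii), there are consequently classes $u_1,\dots,u_k\in H_2(X\setminus\Sigma;\R)$ with $u_r\cdot u_t=-\delta_{rt}$ for all $r,t\in S$. Approximate them closely by rational classes, and multiply by twice a common denominator. This gives $x_1,\dots,x_k\in H_2(X\setminus\Sigma;\Z)$ for which the integers $b(r,t)=-x_r\cdot x_t$ are even and
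\[
d(r):=b(r,r)-1-\sum_{t\ne r}|b(r,t)|\ \geq\ 0\qquad\text{for all }r\in S.
\]

We next realize $b(r,t)-\delta_{rt}$ as the Gram matrix of vectors $y_r$ in a standard lattice. For each \emph{ordered} pair $(r,t)$ with $r\ne t$, introduce $|b(r,t)|/2$ orthonormal basis vectors. Each of them appears in $y_r$ with coefficient $1$, in $y_t$ with coefficient the sign of $b(r,t)$, and in no other $y$. For each $r$, introduce $d(r)$ further basis vectors, which appear only in $y_r$, with coefficient $1$. Then $y_r\cdot y_t=b(r,t)-\delta_{rt}$.

The group $G$ acts freely on $S$ and on ordered pairs, so it permutes these basis vectors freely, and $y_{gr}=gy_r$. We may therefore realize the basis vectors by summing $X$ with free orbits of copies of $\CP$. The free part remains simply connected, and the classes $z_r=x_r+y_r$ satisfy $z_r\cdot z_t=-\delta_{rt}$. They span a negative-definite lattice of rank $k|G|=b^-(X)$, so their orthogonal complement is positive-definite. Lemma~\ref{lem:split} gives the required action.
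\end{proof}

\begin{remark}
Unlike the proof of Theorem~\ref{thm:main}, this argument does not identify the resulting definite form, and we make no claim that the manifold is smoothable.
\end{remark}

\section{The induction argument}\label{sec:induction}

It remains to find manifolds which satisfy the hypothesis of Proposition~\ref{prop:criterion}. We use two classical facts about a finite group $G$. By Artin's theorem, the constant function $|G|$ is an integral combination of the characters $\Ind_H^G1$ with $H$ cyclic. By Solomon's theorem, the constant function $1$ is an integral combination of the characters $\Ind_H^G1$ with $H$ hyperelementary. See \cite[Theorems 5.21 and 8.10]{Is}.

\begin{proof}[Proof of Theorem~\ref{thm:induction}]
Restricting an action gives one implication. For the other, let $J(G)$ be the set of functions on $G\setminus\{1\}$ of the form $\iota_X$, where $X$ is a $G$-manifold. Disjoint union shows that $J(G)$ is closed under addition. Since $\iota_{G\times_HX}=\Ind_H^G\iota_X$, induction carries $J(H)$ into $J(G)$.

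If $H$ is cyclic, then $J(H)$ contains both constants $\pm1$. A rotation of $S^4$ realizes $1$. To realize $-1$, let $H$ act on $S^1\times S^3$ by rotating $S^3$ about a circle, and sum two copies at fixed points. By Artin's theorem, it follows that $-|H|\in J(H)$ for every finite group $H$.

Now let $H\subset G$ be hyperelementary. By assumption $H$ acts on a simply connected definite manifold, which we orient to be positive-definite. Thus $1\in J(H)$, and also $-1=(|H|-1)\cdot1-|H|\in J(H)$. So $J(G)$ contains $\pm\Ind_H^G1$ for every such $H$, and Solomon's theorem gives $1\in J(G)$. Proposition~\ref{prop:criterion} finishes the proof.
\end{proof}

For an odd prime $p$, let $G_p=\F_{p^2}\rtimes\mu_{p+1}$, where the $(p+1)$st roots of unity act by multiplication. The centralizer of any nonzero element of $\F_{p^2}$ is $\F_{p^2}$. An abelian subgroup of $G_p$ therefore lies in $\F_{p^2}$ or meets it trivially, and so has index at least $p+1$.

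\begin{corollary}\label{cor:examples}
The alternating group $A_7$ and each of the groups $G_p$ act locally linearly on closed, simply connected, definite 4-manifolds.
\end{corollary}

\begin{proof}
It is enough to check that every hyperelementary subgroup $H$ is linear.

Suppose $H\subset A_7$. If $H$ is intransitive, it fixes a nonzero vector in the standard representation $\R^6$, and so embeds in $SO(5)$. If $H$ is transitive, then it is a solvable transitive group of prime degree, and hence consists of affine maps of $\F_7$. The even affine maps form the group $\Z/7\rtimes\Z/3$, which embeds in $PU(3)$.

Suppose $H\subset G_p$. Choose a prime $q$ and a cyclic normal subgroup $Z\subset H$ of order prime to $q$ and index a power of $q$. Put $P=H\cap\F_{p^2}$. If $P$ is trivial then $H$ is cyclic, so assume that it is not. If $q=p$, the normal subgroups $Z$ and $P$ have coprime orders and commute. This forces $Z=1$, so $H=P$ embeds in $SO(2)\times SO(2)$. If $q\ne p$, then $P\subset Z$ is an $\F_p$-line. The group $H/P$ preserves this line, so it lies in $\mu_{p+1}\cap\F_p^\times=\{\pm1\}$, and $H$ is cyclic or dihedral.
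\end{proof}

\begin{thebibliography}{MZ11}

\bibitem[CKS16]{CKS} W.~Chen, S.~Kwasik and R.~Schultz, \emph{Finite symmetries of $S^4$}, Forum Math. \textbf{28} (2016), 295--310.

\bibitem[EE92]{EE} A.~L. Edmonds and J.~H. Ewing, \emph{Realizing forms and fixed point data in dimension four}, Amer. J. Math. \textbf{114} (1992), 1103--1126.

\bibitem[Fre82]{Fr} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[FQ90]{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[HL88]{HL88} I.~Hambleton and R.~Lee, \emph{Finite group actions on $P^2(\C)$}, J. Algebra \textbf{116} (1988), 227--242.

\bibitem[HL95]{HL95} I.~Hambleton and R.~Lee, \emph{Smooth group actions on definite 4-manifolds and moduli spaces}, Duke Math. J. \textbf{78} (1995), 715--732.

\bibitem[HT04]{HT} I.~Hambleton and M.~Tanase, \emph{Permutations, isotropy and smooth cyclic group actions on definite 4-manifolds}, Geom. Topol. \textbf{8} (2004), 475--509.

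\bibitem[Hup67]{Hu} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[Isa76]{Is} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[McC02]{Mc} M.~P. McCooey, \emph{Symmetry groups of four-manifolds}, Topology \textbf{41} (2002), 835--851.

\bibitem[MZ09]{MZ09} M.~Mecchia and B.~Zimmermann, \emph{On finite simple and nonsolvable groups acting on closed 4-manifolds}, Pacific J. Math. \textbf{243} (2009), 357--374.

\bibitem[MZ11]{MZ11} M.~Mecchia and B.~Zimmermann, \emph{On finite groups acting on homology 4-spheres and finite subgroups of $SO(5)$}, Topology Appl. \textbf{158} (2011), 741--747.

\bibitem[OS02]{OS} B.~Oliver and Y.~Segev, \emph{Fixed point free actions on $\Z$-acyclic 2-complexes}, Acta Math. \textbf{189} (2002), 203--285.

\bibitem[PSC21]{PSC} I.~Sadofschi Costa, \emph{Group actions on contractible 2-complexes I}; K.~I. Piterman and I.~Sadofschi Costa, \emph{Group actions on contractible 2-complexes II}, arXiv preprints, 2021.

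\bibitem[Swa60]{Sw} R.~G. Swan, \emph{Induced representations and projective modules}, Ann. of Math. \textbf{71} (1960), 552--578.

\bibitem[Wil87]{W87} D.~M. Wilczy\'nski, \emph{Group actions on the complex projective plane}, Trans. Amer. Math. Soc. \textbf{303} (1987), 707--731.

\bibitem[Wil90]{W90} D.~M. Wilczy\'nski, \emph{Symmetries of homology complex projective planes}, Math. Z. \textbf{203} (1990), 309--319.

\end{thebibliography}

\end{document}
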